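# Recurrence in zero-dimensional flows: a proof by one open cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Dai's form of the Auslander–Glasner–Weiss theorem. It concerns a compactly generated group acting, with compact orbit closures, on a locally compact zero-dimensional space. For such an action, pointwise recurrence, pointwise almost periodicity and continuity of orbit closures are equivalent. We show that a point $x$ is recurrent exactly when every open neighbourhood $U$ of $x$ satisfies $\Gamma^{n+1}x\subseteq\Gamma^nU$ for some $n$, where $\Gamma$ is the generating set. For fixed $U$ and $n$ this is an open condition on $x$, so the main step of the theorem becomes the choice of a finite subcover.

## 1. The theorem

Throughout, $G$ is a group with a Hausdorff topology in which multiplication is jointly continuous. Inversion need not be continuous. We fix a compact set $\Gamma\subseteq G$ with
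$$e\in\Gamma=\Gamma^{-1},\qquad G=\bigcup_{n\ge0}\Gamma^n,$$
where $\Gamma^0=\{e\}$. The group acts jointly continuously on a locally compact Hausdorff space $X$, which carries a compatible uniformity. Write
$$O(x)=\overline{Gx},\qquad W^*=\{x\in X: O(x)\subseteq W\}.$$
A nonempty set $M$ is *minimal* if $O(x)=M$ for all $x\in M$.

For a net of sets, put $\limsup_i A_i=\bigcap_i\overline{\bigcup_{j\ge i}A_j}$. This is the set of limits of points $a_j\in A_{i_j}$ chosen along subnets.

Let $|g|=\min\{n:g\in\Gamma^n\}$, and for $g\ne e$ let $K(g)=\Gamma^{|g|-1}g$. A *cone* is a set $\limsup_iK(g_i)$, where $(g_i)$ is a net in $G$ whose lengths $|g_i|$ are nondecreasing and tend to infinity. As in [2], a point $x$ is:

- *recurrent of type I* if $Cx$ meets $U$ for every cone $C$ and every neighbourhood $U$ of $x$;
- *recurrent of type II* if, for every neighbourhood $U$ of $x$ and every net with $|g_i|\to\infty$, there are an integer $m$, a subnet $(g_{i_j})$ and elements $c_j\in K(g_{i_j})$ with $|c_j|\le m$ and $c_jx\in U$;
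- *almost periodic* if, for every neighbourhood $U$ of $x$, there is a compact $F\subseteq G$ such that $Ftx$ meets $U$ for all $t\in G$.

The action is *locally weakly almost periodic* if, for every $x\in X$ and every entourage $\alpha$, there are a neighbourhood $V$ of $x$ and a compact $F\subseteq G$ such that $Fty$ meets $\alpha[y]$ for all $y\in V$ and $t\in G$.

**Theorem (Dai [2]).** *Suppose that $X$ is zero-dimensional and that every $O(x)$ is compact. The following are equivalent.*

1. *Every point is recurrent of type I.*
2. *Every point is recurrent of type II.*
3. *Every point is almost periodic.*
4. *$X$ is a union of minimal sets.*
5. *The relation $R=\{(x,y):y\in O(x)\}$ is closed in $X\times X$.*
6. *If $x_i\to x$, then $\limsup_iO(x_i)=O(x)$.*
7. *$O$ is upper semicontinuous, that is, $W^*$ is open for every open $W$.*
8. *$U^*$ is compact open for every compact open $U$.*
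9. *The action is locally weakly almost periodic for the discrete topology on $G$, that is, with $F$ finite.*
10. *The action is locally weakly almost periodic.*
11. *$O$ is continuous for the Hausdorff topology on compact subsets of $X$.*

Conditions (1)–(9) are those of [2, Theorem R2.6a], the full statement of Dai's Theorem A. Conditions (10) and (11) occur in the version in his introduction. We cite numbered items of [2] by their labels in the arXiv source.

## 2. Earlier proofs and what is new

Gottschalk and Hedlund [3, Chapter 7] proved a theorem of this kind for abelian groups generated by a compact neighbourhood of the identity. Auslander, Glasner and Weiss [1] introduced recurrence along cones. They proved the equivalence of (1), (4) and (5) for finitely generated groups on compact metrizable zero-dimensional spaces. Reid [6] introduced type II recurrence and treated equicontinuously generated groups on locally compact zero-dimensional spaces. Dai [2] proved the statement above, and his proof is the simplest previous one that I know.

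Reid and Dai both exploit recurrence by contradiction. In Dai's version [2, Lemma R2.5], one takes a net $x_i\notin U^*$ converging to a point of $U^*$, and shortest elements $g_i$ moving $x_i$ out of $U$. One shows that $|g_i|\to\infty$ and extracts a limit $y\notin U$ of the points $g_ix_i$. A further limit argument shows that the cone defined by $(g_i^{-1})$ sends $y$ into $U$, so $y$ is not recurrent. Dai uses separate lemmas for the thickness of cones and for condition (9). Reid obtains (8) by a second argument, using a decomposition into shells and the Arzelà–Ascoli theorem.

The new ingredient here is the following description of recurrence at a single point $x$:

$$\text{for every open }U\ni x\text{ there is }n\ge0\text{ with }\ \Gamma^{n+1}x\subseteq\Gamma^nU. \tag{$*$}$$

It makes the main step a direct four-sentence argument (Lemma 1), showing that $GU$ is compact whenever $U$ is compact open. Conditions (8) and (9) both follow at once. Minimality gives $(*)$ immediately. The net of escaping points, the shortest exit words, the limit point $y$ and the thickness of cones are no longer needed. Cones appear only in Lemma 2, which translates the definitions into $(*)$ while keeping $x$ fixed. The two lemmas also answer questions left open in [2]; see Section 5.

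Several ingredients have precedents.

- For $G=\mathbb Z$, Lemma 1 is the classical argument that return times to a compact open set are bounded.
- The complements of our sets $E_n$ are close relatives of the sets $P_n$ in Reid's shell lemma [6, Lemma 2.5], which concerns orbit closures rather than recurrence.
- For finitely generated groups and almost periodic points, Dai obtains the conclusion of Lemma 1 by a cone argument [2, Proposition R4.9].
- A comparison of radii $n$ and $n+1$, whose failure produces a horoball, is used for expansive actions in [4, Section 3].
- The splitting $g=ha$ in Lemma 2 is as in [6, Lemma 3.6].

The step from type II to type I and the routine implications in Section 4 are standard, and are included to make the proof complete. Only general topology is assumed.

## 3. Two lemmas

In this section $X$ need not be zero-dimensional, and orbit closures need not be compact.

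Each $\Gamma^n$ is compact. The set $\Gamma^nU$ is open if $U$ is open, and compact if $U$ is compact. The tube lemma, applied to the action map, gives:

$$F\subseteq G\text{ compact and }W\subseteq X\text{ open}\ \Longrightarrow\ \{x:Fx\subseteq W\}\text{ is open}. \tag{T}$$

**Lemma 1.** *If $U\subseteq X$ is compact open and every point of $U$ satisfies $(*)$, then $GU=\Gamma^nU$ for some $n$. In particular, $GU$ is compact open.*

*Proof.* The sets
$$E_n=\{x\in X:\Gamma^{n+1}x\subseteq\Gamma^nU\}$$
are open by (T), and they cover $U$ by $(*)$. They increase with $n$, as one sees by multiplying the inclusion on the left by $\Gamma$. By compactness $U\subseteq E_n$ for some $n$, which says that $\Gamma(\Gamma^nU)\subseteq\Gamma^nU$. Thus $\Gamma^nU$ is $G$-invariant, and so equals $GU$. ∎

**Lemma 2.** *For any point $x$, recurrence of type I, recurrence of type II and $(*)$ are equivalent.*

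*Proof.* Since $\Gamma$ is symmetric, $gx\in\Gamma^nU$ if and only if $\Gamma^ngx$ meets $U$.

*Type I implies $(*)$.* Suppose that $(*)$ fails for an open set $U\ni x$. For each $n$ choose $g_n\in\Gamma^{n+1}$ with $g_nx\notin\Gamma^nU$. Since $x\in U$, we have $g_n\notin\Gamma^n$, so $|g_n|=n+1$. Hence every $K(g_n)=\Gamma^ng_n$ lies in the closed set $\{g:gx\notin U\}$. So does the cone $\limsup_nK(g_n)$, and $x$ is not recurrent of type I.

*$(*)$ implies type II.* Given an open set $U\ni x$, take $n$ as in $(*)$. If $|g|>n$, write $g=ha$ with $h\in\Gamma^{|g|-n-1}$ and $a\in\Gamma^{n+1}$. Choose $b\in\Gamma^n$ with $bax\in U$. Then $c=ba=bh^{-1}g$ lies in $K(g)$, has length at most $2n+1$, and satisfies $cx\in U$. This applies to a tail of any net with $|g_i|\to\infty$.

*Type II implies type I.* Let $C=\limsup_iK(g_i)$ be a cone. Let $U$ be a neighbourhood of $x$, which we may take to be closed. The elements $c_j$ given by type II lie in the compact set $\Gamma^m$, so a subnet converges to some $c$. Then $c\in C$ and $cx\in U$. ∎

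## 4. Proof of the theorem

Lemma 2 gives (1)⇔(2). We add the condition

> (S) $GU$ is compact open for every compact open $U\subseteq X$,

and prove
$$(4)\Rightarrow(1)\Rightarrow(\mathrm S)\Rightarrow(8)\Rightarrow(7)\Rightarrow(6)\Rightarrow(5)\Rightarrow(4),$$
$$(\mathrm S)\Rightarrow(9)\Rightarrow(10)\Rightarrow(3)\Rightarrow(4),\qquad (7)\Leftrightarrow(11).$$
Since $X$ is locally compact and zero-dimensional, its compact open sets form a base.

### The main implications

**(4)⇒(1).** Let $U\ni x$ be open. Since $O(x)$ is minimal, every orbit in it meets $U$. So the increasing open sets $\Gamma^nU$ cover the compact set $O(x)$, and for some $n$ we have $\Gamma^{n+1}x\subseteq O(x)\subseteq\Gamma^nU$. This is $(*)$, and Lemma 2 applies.

**(1)⇒(S).** Combine Lemmas 2 and 1.

**(S)⇒(8).** Let $U$ be compact open. Since $U$ is closed, $x\in U^*$ if and only if $Gx\subseteq U$. Therefore
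$$U^*=U\setminus G(GU\setminus U).$$
Differences of compact open sets are compact open, so two applications of (S) show that $U^*$ is compact open.

**(S)⇒(9).** Given $x$ and $\alpha$, choose a compact open $V\ni x$ with $V\times V\subseteq\alpha$. The compact set $GV$ is covered by finitely many translates of $V$, say $GV=F^{-1}V$ with $F$ finite. For $y\in V$ and $t\in G$, the set $Fty$ then meets $V$, and $V\subseteq\alpha[y]$.

### The routine implications

**(8)⇒(7).** Let $W$ be open and $x\in W^*$. Since $O(x)$ is compact, there is a compact open $U$ with $O(x)\subseteq U\subseteq W$. Then $U^*$ is an open neighbourhood of $x$ contained in $W^*$.

**(7)⇒(6).** Let $x_i\to x$ and $L=\limsup_iO(x_i)$. The set $L$ is closed and contains each $gx=\lim_i gx_i$, so $O(x)\subseteq L$. A point $z\notin O(x)$ has a closed neighbourhood $N$ disjoint from $O(x)$. By (7), $O(x_i)\subseteq X\setminus N$ eventually, so $z\notin L$.

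**(6)⇒(5).** If $(x_i,y_i)\in R$ converges to $(x,y)$, then $y\in\limsup_iO(x_i)=O(x)$.

**(5)⇒(4).** For each $x$, the set $\{y:x\in O(y)\}$ is closed and contains $Gx$, so it contains $O(x)$. Hence $O(y)=O(x)$ for all $y\in O(x)$.

**(9)⇒(10)⇒(3).** Finite sets are compact, which gives the first implication. For the second, take $y=x$ in the definition.

**(3)⇒(4).** Let $y\in O(x)$, and suppose that $x\notin O(y)$. Choose a closed neighbourhood $U$ of $x$ disjoint from $O(y)$, and a compact $F$ such that $Ftx$ meets $U$ for all $t$. By (T), the set $\{z:Fz\subseteq X\setminus U\}$ is open. It contains $y$ and misses $Gx$, contradicting $y\in O(x)$. So $O(x)$ is minimal.

**(7)⇔(11).** On the nonempty compact subsets of a uniform space, the Hausdorff topology is the Vietoris topology [5]. That is, it is generated by the sets $\{A:A\subseteq W\}$ and $\{A:A\cap W\neq\emptyset\}$ with $W$ open. Their preimages under $O$ are $W^*$ and $GW$ respectively, and $GW$ is always open.

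This completes the proof. ∎

## 5. Further consequences

Nothing in this section is needed for the theorem.

### Three questions of Dai

Here $X$ need not be zero-dimensional.

**(a)** Remark R2.8(1) of [2] leaves open whether types I and II agree at a single point when $G$ is not discrete. They do, by Lemma 2.

**(b)** Suppose that every point is recurrent of type I and that $x_0$ has a neighbourhood base of clopen sets. Remark R2.8(2) asks whether $x_0$ is almost periodic. It is. By local compactness, $x_0$ has a base of compact open neighbourhoods $V$. By the two lemmas each $GV$ is compact, so $Gx_0\subseteq GV=F^{-1}V$ for some finite $F$.

**(c)** Let $U$ be a compact open set of almost periodic points, in a flow with compact orbit closures. Part of Remark R4.10(3) asks whether $GU$ is a finite union of translates of $U$ when $G$ is only compactly generated. It is. The proofs of (3)⇒(4) and (4)⇒(1) work one point at a time, so every point of $U$ satisfies $(*)$. By Lemma 1, $GU$ is compact, and finitely many translates of $U$ cover it.

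### Product recurrence

The lemmas also give Dai's Theorem B, without enveloping semigroups or the structure theory of compact groups.

**Corollary.** *Under the hypotheses of the theorem, suppose that every point of $X\times X$ is recurrent of type I for the diagonal action. Then the action on $X$ is equicontinuous at every point. It is also pointwise regularly almost periodic: every neighbourhood of a point $x$ contains $Hx$ for some normal subgroup $H$ of finite index in $G$.*

*Proof.* We first show that a compact open set $U$ has only finitely many translates. Recurrence of $(x,x)$ implies recurrence of $x$, so $Y=GU$ is compact open. The set
$$D=\bigl(U\times(Y\setminus U)\bigr)\cup\bigl((Y\setminus U)\times U\bigr)$$
is compact open, so $GD$ is compact by the lemmas applied to $X\times X$. Hence $(Y\times Y)\setminus GD$ is open. This set is the equivalence relation on $Y$ of lying in exactly the same translates of $U$. Its classes are open, so there are finitely many. Every translate of $U$ is a union of classes, which proves the claim.

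The kernel $H$ of the permutation action on these translates is normal and of finite index, and $Hx\subseteq U$ for all $x\in U$. This gives regular almost periodicity.

Finally, given $x$ and an entourage $\alpha$, cover $O(x)$ by compact open sets $U_1,\dots,U_k$ with $U_j\times U_j\subseteq\alpha$. Let $V$ be the intersection of those translates of $U_1,\dots,U_k$ that contain $x$. There are finitely many, so $V$ is an open neighbourhood of $x$. For $g\in G$, choose $j$ with $gx\in U_j$. Then $V\subseteq g^{-1}U_j$, so $gV\subseteq U_j\subseteq\alpha[gx]$. ∎
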